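\documentclass{elsarticle}
\journal{}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\it Proof:\/}}{\hfill$\Box$\par\medskip}

\newcommand{\Prune}{\mbox{$\mathit{prune}$}}
\newcommand{\Age}{\mathit{age}}
\newcommand{\floors}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceils}[1]{\left\lceil #1 \right\rceil}

\begin{document}
\begin{frontmatter}
\title{Selection from read-only memory \\ with a single pruning routine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elmasry, Juhl, Katajainen, and Satti showed that the $k$-th smallest of $N$
elements in a read-only array can be found in
$O(N \lg^{*}(N/S) + N (\lg N)/\lg S)$ time with $\Theta(S)$ bits of
workspace, for $\lg^3 N \leq S \leq N$. Their proof calls Frederickson's
selection algorithm and then switches to a second algorithm, built on a stack
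of bit vectors with rank and select support. We give a short, self-contained
proof of the same theorem. One pruning routine is applied from start to
finish, and its only data structures are a buffer and a sorted list. Once few
candidates remain, the gaps between their positions are written down in
binary and read from left to right. The only result used without proof is
textbook linear-time selection. The same argument extends the bound to
$S \geq \lg^{2+\varepsilon} N$, for any fixed $\varepsilon > 0$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The input to the selection problem is an array $x_1, \ldots, x_N$ over a
totally ordered set, together with an integer $k$, $1 \leq k \leq N$. The
output is the position of the $k$-th smallest element, which we call the
\emph{target}. Ties are broken by position, so all elements count as
distinct. With unrestricted memory the problem takes linear time
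\cite{BFPRT73}.

We work in the \emph{space-restricted random-access model}. The array cannot
be written to, and its elements can only be compared. The workspace consists
of words of $\Theta(\lg N)$ bits, on which the usual arithmetic takes
constant time. To store an element means to store its position in one word.
All algorithms are deterministic, and all bounds hold in the worst case.

Elmasry, Juhl, Katajainen, and Satti \cite{EJKS14} proved that, for
$\lg^3 N \leq S \leq N$, selection can be done with $\Theta(S)$ bits in
\[
O(N \lg^{*}(N/S) + N (\lg N)/\lg S)
\]
time. In particular, $\Theta(N)$ bits suffice for linear time. Our purpose is
to give a simpler proof of this theorem over its whole range.
Table~\ref{table:bounds} places it among related bounds.

\begin{table}[t!]
\caption{\label{table:bounds}Bounds for selection from a read-only array;
$\varepsilon$ is any positive constant, and $S \leq N$.}
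\begin{center}
\begin{footnotesize}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Source} & \textbf{Bits} & \textbf{Time}\\
\hline
Munro and Raman \cite{MR96} & $\Theta(\lg N)$ & $O(N^{1+\varepsilon})$\\
Raman and Ramnath \cite{RR99} & $\Theta(\lg^2 N)$ & $O(N \lg^2 N)$\\
Frederickson \cite{Fre87} & $\Theta(N)$ & $O(N \lg^{*} N)$\\
Elmasry et al.~\cite{EJKS14} & $S \geq \lg^3 N$ &
  $O(N \lg^{*}(N/S) + N (\lg N)/\lg S)$\\
\hline
Section~\ref{sec:general} & $S \geq \lg^{2+\varepsilon} N$ &
  $O(N \lg^{*}(N/S) + N (\lg N)/\lg S)$\\
Section~\ref{sec:general} & $\Theta(\lg^2 N)$ & $O(N \lg N)$\\
\hline
\end{tabular}
\end{footnotesize}
\end{center}
\end{table}

Following Munro and Paterson \cite{MP80}, we enclose the target between two
\emph{filters} $a$ and $b$, initially $-\infty$ and $+\infty$. An element $x$
is \emph{active} if $a \leq x < b$. From here on, $n$ denotes the number of
active elements and $k$ the rank of the target among them. The algorithm
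keeps $a$, $b$, $n$, and $k$ up to date.

To see where the difficulty lies, suppose that we can halve $n$ by looking at
the active elements and doing $O(n)$ further work. This work adds up to
$O(N)$. However, finding the active elements takes a scan of the whole array
in every round, and these scans add up to $\Theta(N \lg N)$. There are two
remedies. The first is to prune harder. We shall reduce $n$ by a factor $g$
with $O(n \lg g)$ work, so, as far as memory permits, a factor of $2^{N/n}$
costs no more than the scan itself. The second is to remember where the
active elements are. The gaps between their positions, written in binary,
occupy $O(\sqrt{nN})$ bits and can be read one bit at a time in
$O(\sqrt{nN})$ time. We use the first remedy until $\sqrt{nN} \leq S$, and
the second from then on.

The first remedy is Frederickson's \cite{Fre87}. The plan of following it
with a stage that skips the eliminated elements is that of Elmasry et
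al.~\cite{EJKS14}. What we contribute is a lighter way of carrying out this
plan, based on two observations.
\begin{itemize}
\item The active elements are only ever needed in left-to-right order, and
  their enumeration may be slow, as long as its cost decreases geometrically.
  A string of gaps therefore replaces the rank and select structures, the
  wavelet stack, the buckets, and the count vector of \cite{EJKS14}.
\item A sparse sample of the active elements can be fed to a quantile summary
  that is maintained by brute force. This gives one pruning routine for every
  factor $g$. It replaces the Munro--Paterson sampling hierarchy,
  Frederickson's modification of it, and the separate median-of-medians
  stage of \cite{EJKS14}. No case distinction on $S$ remains.
\end{itemize}
The complete proof is in Sections~\ref{sec:tools}--\ref{sec:general}.

\section{Previous results}

This section explains where our ingredients come from. The proofs do not rely
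on any result stated in it.

\subsection{Selection in several passes}

Munro and Paterson \cite{MP80} improve the filters in each pass by merging
and thinning sorted samples along a binary tree. With samples of size $s$,
this takes $O(s \lg N)$ words and leaves $O((n/s) \lg (n/s))$ elements
active. Frederickson \cite{Fre87} speeds up the early passes by computing
only a few quantiles of each block of elements instead of sorting the block,
and he lets the number of quantiles grow exponentially from phase to phase.
We use both of his ideas.

We do not use the merging tree. With $\Theta(\lg^3 N)$ bits we would have
$s = \Theta(\lg N)$, and the estimate above would promise only a
constant-factor reduction per pass. To finish in $O(\lg N/\lg\lg N)$ passes
we need a factor of $\lg^{\Omega(1)} N$.

\subsection{Skipping the eliminated elements}

Chan \cite{Cha10} proved a lower bound for deterministic comparison-based
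algorithms that read the input in sequential passes; for $\Theta(N)$ bits it
is $\Omega(N \lg^{*} N)$. Elmasry et al.~\cite{EJKS14} beat this bound by
means of random access. Their wavelet stack holds one bit vector per pruning
round, and locates an active element by a select query on every level. For
$S \leq \sqrt{N \lg N}$ they run Frederickson's algorithm to the end. For
larger $S$ they stop it when $n \leq S$, and connect the stack to the input
through buckets whose occupancies are stored in unary.

\subsection{Quantile summaries}

Greenwald and Khanna \cite{GK01} showed that $O(d \lg T)$ stored elements
suffice to estimate all ranks in a stream of length $T$ to within $T/d$.
Their summary was simplified by Assadi et al.~\cite{AJPS23}, and further by
Gribelyuk, Sawettamalya, Wu, and Yu \cite{GSWY24}. The summary in
Section~\ref{sec:summary}, which merges elements in both directions, should
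be regarded as a version of the last of these. We claim no novelty for it,
and include a proof so that no part of the work is left to a citation.

\section{Basic toolbox}
\label{sec:tools}

We take for granted the theorem of Blum et al.~\cite{BFPRT73}: among $m$
elements stored in the workspace, the one of any given rank can be found in
$O(m)$ time with $O(m)$ words. It follows that the elements of at most $d$
given ranks, $d \geq 2$, can be found in $O(m \lg d)$ time with $O(m)$ words.
To do so, select the element of the middle one of these ranks, partition
around it, and recurse on both sides.

A \emph{prefix} is a set consisting of the $j$ smallest input elements, for
some $j \geq 0$.

\subsection{A sorted list that estimates ranks}
\label{sec:summary}

Fix a positive integer $d$, and let distinct input elements
$y_1, \ldots, y_T$ arrive one per step. In step $t$, the \emph{age} of $y_i$
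is $t - i + 1$. The \emph{summary} is a sorted list $Q$ of some of the
elements that have arrived. Each $v \in Q$ is stored with its arrival time
and a weight $w(v)$. Step $t$ consists of two actions.
\begin{enumerate}
\item Insert $y_t$ into $Q$ with weight $1$.
\item While $Q$ has two neighbours $u$ and $v$, in either order, such that
  $v$ is the older one and $w(u) + w(v) \leq \Age(v)/d$, \emph{merge} them:
  add $w(u)$ to $w(v)$ and delete $u$.
\end{enumerate}
For a set $P$, let $w(P)$ be the total weight of the elements of $Q$ in $P$.
Let $\delta(P)$ be the number of elements of $P$ that have arrived, minus
$w(P)$.

\begin{lemma}
\label{lem:summary}
The $T$ steps take $O(T d \lg N)$ time and $O(d \lg N)$ words. After step
$t$, every prefix $P$ satisfies $|\delta(P)| \leq t/d$.
\end{lemma}

\begin{proof}
After step $t$ no merge is possible, so any two neighbours $u$ and $v$, with
$v$ the older, satisfy
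\[
\frac{w(u)}{\Age(u)} + \frac{w(v)}{\Age(v)}
\;\geq\; \frac{w(u) + w(v)}{\Age(v)} \;>\; \frac{1}{d}\,.
\]
Each element brings one unit of weight, and this unit only ever moves to
older elements. Summing over all pairs of neighbours therefore gives
\[
\frac{|Q| - 1}{d} \;\leq\; 2 \sum_{v \in Q} \frac{w(v)}{\Age(v)}
\;\leq\; 2 \sum_{i=1}^{t} \frac{1}{\Age(y_i)}
\;=\; 2 \sum_{j=1}^{t} \frac{1}{j}\,.
\]
Hence $|Q| = O(d \lg N)$ at all times. There are $T$ insertions and at most
$T$ merges. We can afford to traverse the whole list for each insertion and
each search for a merge.

Next we prove $\delta(P) \leq t/d$ by induction on $t$, the case $t = 0$
being trivial. If all of $Q$ lies in $P$, then $w(P) = t$ and
$\delta(P) \leq 0$. Otherwise, let $v = y_i$ be the smallest element of $Q$
outside $P$, and let $P_v$ be the prefix whose largest element is $v$. The
set $P_v \setminus P$ contains $v$ and no other element of $Q$, so
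\[
\delta(P) \;\leq\; \delta(P_v) + w(v) - 1 .
\]
Just before $v$ arrived, $\delta(P_v) \leq (i-1)/d$ held by induction. It
still holds. Insertions do not change $\delta(P_v)$, and no weight has left
$P_v$, because a merge across its boundary must involve $v$, and $v$ has not
been deleted. Moreover, $w(v)$ is either $1$ or the result of a merge, so
$w(v) - 1 \leq (t-i+1)/d$. Adding the two bounds gives $\delta(P) \leq t/d$.

The rules are unchanged when the order is reversed, so the same bound holds
for the complement $\bar{P}$ of a prefix. The total weight is $t$, and thus
$\delta(P) = -\delta(\bar{P}) \geq -t/d$.
\end{proof}

\subsection{The pruning routine}

To \emph{enumerate} the active elements is to produce their positions one at
a time, from left to right. The following routine, $\Prune(g)$, works with
any method of enumeration. Its parameter is an integer $g \geq 2$, and we set
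\[
d = 13 g, \qquad f = d \ceils{\lg N}, \qquad e = 3n/d .
\]
\begin{enumerate}
\item\label{step:small} If $n \leq df$, store all active elements, select the
  target among them, and halt the whole algorithm.
\item\label{step:sample} Enumerate the active elements and buffer them, one
  block of $df$ elements at a time; the last block may be shorter. In each
  block find the elements of ranks $f, 2f, 3f, \ldots$, and feed these
  \emph{samples} to one common summary $Q$ with parameter $d$.
\item\label{step:filters} Define the \emph{estimated rank} of $x$ as
  $r(x) = f \cdot w(\{v \in Q : v \leq x\})$. If $k - e > 0$, replace $a$ by
  the smallest $v \in Q$ with $r(v) \geq k - e$. If some $v \in Q$ has
  $r(v) > k + e$, replace $b$ by the smallest such $v$.
\item\label{step:count} Enumerate the formerly active elements again. Subtract
  from $k$ the number of those below $a$, and set $n$ to the number of those
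  still active.
\end{enumerate}

\begin{lemma}
\label{lem:prune}
The routine $\Prune(g)$ either finds the target or leaves at most $n/g$
elements active, the target among them. Apart from at most two enumerations,
it takes $O(n \lg g)$ time and $O(g^2 \lg^2 N)$ bits.
\end{lemma}

\begin{proof}
The buffer and the summary take $O(df) = O(g^2 \lg N)$ words.
Step~\ref{step:small} takes $O(n)$ time, so assume $n > df$. Each block has
at most $d$ samples, and finding them takes $O(n \lg d)$ time over all
blocks. There are $T \leq n/f$ samples in all. By Lemma~\ref{lem:summary},
the summary takes $O((n/f) \, d \lg N) = O(n)$ time.
Steps~\ref{step:filters} and~\ref{step:count} also take $O(n)$ time.

Let $x$ be an active element. A block with $j$ elements $\leq x$ has
$\floors{j/f}$ samples $\leq x$, and there are at most $2n/(df)$ blocks.
Thus $f$ times the number of samples $\leq x$ is within $2n/d$ of the rank of
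$x$ among the active elements. By Lemma~\ref{lem:summary}, it is also within
$fT/d \leq n/d$ of $r(x)$. Hence $r(x)$ differs from the rank of $x$ by at
most $e$.

In particular, the estimated rank of the target lies in $[k-e, k+e]$. The
function $r$ is nondecreasing, starts at $0$, and increases only at elements
of $Q$. So step~\ref{step:filters} is well defined, and it keeps exactly the
active elements with $r(x) \in [k-e, k+e]$. Their true ranks lie in
$[k-2e, k+2e]$. Since $n \geq d$, their number is at most
$4e + 1 \leq 13n/d = n/g$.
\end{proof}

\section{Selection with $\Theta(N)$ bits}
\label{sec:linear}

Let $i_1 < \cdots < i_n$ be the positions of the active elements, and let
$i_0 = 0$. The \emph{gap string} lists the differences $h_j = i_j - i_{j-1}$
in binary, each followed by a separator. For example, the positions
$3, 4, 10$ give \texttt{11\#1\#110\#}. This is a standard way to compress an
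increasing sequence; compare the codes of Elias \cite{Eli75}. We store two
bits per symbol. Since $\lg h + 2 \leq 3\sqrt{h}$ for $h \geq 1$, and
$\sum_j h_j \leq N$, the Cauchy--Schwarz inequality bounds the number of
symbols by
\begin{equation}
\label{eq:length}
\sum_{j=1}^{n} (\lg h_j + 2) \;\leq\; 3 \sum_{j=1}^{n} \sqrt{h_j}
\;\leq\; 3 \sqrt{nN} .
\end{equation}
Reading the string symbol by symbol and adding up the gaps enumerates the
active elements in $O(\sqrt{nN})$ time. Conversely, given an enumeration, we
can write the string in $O(\sqrt{nN})$ additional time.

The following algorithm can be started from any pair of filters that enclose
the target, with $n$ and $k$ known.
\begin{enumerate}
\item Scan the input and write the gap string of the active elements.
\item Repeat until the target is found: call $\Prune(2)$, enumerating from
  the gap string. Then read the string once more, write the gap string of the
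  elements that are still active, and discard the old one.
\end{enumerate}

\begin{theorem}
\label{thm:finish}
When $n$ elements are active, the target can be found in $O(N)$ time with
$O(\sqrt{nN})$ bits. In particular, selection from a read-only array takes
$O(N)$ time with $O(N)$ bits.
\end{theorem}

\begin{proof}
The first step takes $O(N)$ time. After $i$ rounds at most $n/2^i$ elements
are active. By Lemma~\ref{lem:prune} and (\ref{eq:length}), the next round
takes $O(n/2^i + \sqrt{nN/2^i})$ time, and these terms sum to $O(N)$. The
strings alternate between two areas of $O(\sqrt{nN})$ bits, and $\Prune(2)$
needs $O(\lg^2 N) = O(\sqrt{N})$ further bits.
\end{proof}

\section{Selection with $\Theta(S)$ bits}
\label{sec:general}

With less workspace, we first prune until Theorem~\ref{thm:finish} applies.
We may assume $S \geq 2$. Let $D = \ceils{S^{1/6}}$, so that $D \geq 2$, and
write $\rho = \floors{N/n}$ for the current value of $n$.
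\begin{enumerate}
\item While $n > S^2/N$, call $\Prune(g)$ with $g = \min(2^{\rho}, D)$.
  Enumerate the active elements by scanning the input and comparing each
  element with the filters.
\item Finish with the algorithm of Section~\ref{sec:linear}.
\end{enumerate}
The power $2^{\rho}$ is computed only when $\rho < \lg D$, so all numbers fit
in $O(1)$ words. We arrive at the theorem of Elmasry et al.~\cite{EJKS14}.

\begin{theorem}
\label{thm:main}
Let $\lg^3 N \leq S \leq N$. In the space-restricted random-access model, the
$k$-th smallest of $N$ elements can be found with $O(S)$ bits of workspace in
$O(N \lg^{*}(N/S) + N (\lg N)/\lg S)$ worst-case time.
\end{theorem}

\begin{proof}
The second stage, if it is reached, starts with $\sqrt{nN} \leq S$. By
Theorem~\ref{thm:finish} it takes $O(N)$ time and $O(S)$ bits.

By Lemma~\ref{lem:prune}, a call in the first stage takes
$O(N + n\rho) = O(N)$ time and
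$O(D^2 \lg^2 N) = O(S^{1/3} S^{2/3}) = O(S)$ bits. It remains to count the
calls. Each begins with $1 \leq \rho < (N/S)^2$ and, unless it finds the
target, multiplies $\rho$ by at least $g$. The number of calls with $g = D$
is therefore at most
\[
1 + (\lg N)/\lg D \;\leq\; 1 + 6 (\lg N)/\lg S ,
\]
because $\rho \leq N$. Every other call finds the target or raises $\rho$ to
at least $2^{\rho}$, which increases $\lg^{*} \rho$. The number of these
calls is at most
\[
1 + \lg^{*}\bigl((N/S)^2\bigr) \;=\; \lg^{*}(N/S) + O(1) .
\]
The additive constants are absorbed, since $(\lg N)/\lg S \geq 1$.
\end{proof}

The assumption $S \geq \lg^3 N$ served only to ensure that
$D^2 \lg^2 N = O(S)$. For any $S$ with $\lg^2 N \leq S \leq N$ we may take
$D = 1 + \lceil \sqrt{S}/\lg N \rceil$ instead. The same proof then gives the
running time
\[
O\!\left(N \lg^{*}(N/S) + \frac{N \lg N}{\lg (2S/\lg^2 N)}\right),
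\]
and with it the last two rows of Table~\ref{table:bounds}. This wider range
is owed to the small size of summaries of the Greenwald--Khanna type.

\section{Conclusions}

The trade-off of Elmasry et al.\ follows from two facts. The active elements
can be reduced by a factor $g$ in $O(n \lg g)$ time, given a way to enumerate
them. Their positions can be stored and enumerated with $O(\sqrt{nN})$ bits
and time. Neither fact needs lookup tables or succinct data structures.

A gap string does less than a wavelet stack: it keeps no history, and it
cannot quickly locate the $j$-th active element for an arbitrary $j$.
Selection needs neither ability, and the same substitution may be possible in
other prune-and-search algorithms that visit their candidates in order. Our
proof does not address whether the term $N \lg^{*}(N/S)$ is necessary in the
random-access model.

\end{document}
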